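# Operator Scaling via One Semidefinite Program

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Allen-Zhu, Garg, Li, Oliveira and Wigderson that *operator scaling* can be solved in time polynomial in the input size and *logarithmic* in the error. Capacity is not a convex function. However, a regularized version of it is minimized at the greatest element of an explicit spectrahedron, so the algorithm is a single semidefinite program. The analysis uses no geodesic convexity, gradient flow or invariant theory. Beyond linear algebra, it needs only the ellipsoid method and Minkowski's second theorem.

# 1 Introduction

Operator scaling asks for changes of basis that make a completely positive map doubly stochastic. It generalizes matrix scaling, and it underlies algorithms for non-commutative rank, Brascamp–Lieb constants and orbit-closure intersection. Matrix scaling becomes convex after taking logarithms of the variables. This substitution fails for operators, and high-precision algorithms have instead optimized over the curved space of positive definite matrices. In this paper, we show that ordinary semidefinite programming suffices.

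We state the result in Section 1.1 and compare it with earlier proofs in Section 1.2. Section 2 outlines the argument and the origins of its ingredients.

## 1.1 Operator scaling

A tuple $A=(A_1,\dots,A_m)$ of $n\times n$ complex matrices defines the operator $T_A(X)=\sum_\ell A_\ell XA_\ell^\dagger$. For $T=T_A$ and $X\succ0$, write

$$\mathsf{logcap}(X)=\log\det T(X)-\log\det X,\qquad \log\mathsf{cap}(T)=\inf_{X\succ0}\mathsf{logcap}(X).$$

We reprove the main result of Allen-Zhu et al. [2], keeping their label for it.

**Theorem M1** (informal). *Suppose $A$ has Gaussian integer entries of modulus at most $M$, and $\mathsf{cap}(T_A)>0$. In deterministic time $\mathsf{poly}(n,m,\log M,\log(1/\varepsilon))$, one can find, each to error $\varepsilon$, a minimizer of $\mathsf{logcap}$, a doubly stochastic scaling of $T_A$, and a tuple of minimum norm in the orbit-closure of $A$.*

The formal statement is in Section 6 and includes all three guarantees of [2].

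## 1.2 Prior work

Gurvits [13] introduced operator capacity and an alternating scaling algorithm. Garg et al. [11] showed that this algorithm runs in time polynomial in the input size and $1/\varepsilon$.

The proof of Theorem M1 in [2] develops a geodesic second-order method, verifies third-derivative inequalities, and tracks rounding errors through the iterations. It bounds the diameter of approximate minimizers by a gradient flow. For the third guarantee, it invokes a gradient-flow theorem of Kwok et al. [17]. Bürgisser et al. [5] extended this approach to general group actions, and Hirai, Nieuwboer and Walter [15] developed interior-point methods on manifolds. Both require a Riemannian convergence theory together with a diameter bound.

The closest precedent for our algorithm is due to Diakonikolas, Kane and Tzamos [10]. They compute Forster transforms, the special case of scaling a set of vectors, by a semidefinite program with one scalar weight per vector. Our program can be viewed as a regularized analogue with a matrix unknown. We are not aware of an earlier such formulation for general operators.

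**Remark 1.1.** *The orbit-closure intersection algorithm of [2] uses Theorem M1 as a black box, so our algorithm can be substituted there. We do not reprove that application, for which Derksen and Makam [9] have a direct algebraic algorithm.*

## 1.3 Open problems

1. Can the structure of our program be exploited to avoid a general-purpose solver?
2. Is there a comparable formulation for tensor scaling? Our argument relies on having only two factors.

# 2 Techniques and proof overview

**The semidefinite program (Section 4).** A critical point of $\mathsf{logcap}$ satisfies $X^{-1}=T^*(T(X)^{-1})$. We relax this equation to the inequality $X^{-1}\succeq T^*(T(X)^{-1})$ and multiply on both sides by $X$:

$$X\succeq\sum_\ell (A_\ell X)^\dagger\,T(X)^{-1}(A_\ell X).$$

This is the Schur complement condition of a matrix that is *linear* in $X$. After regularization, the solution set contains a ball, is bounded, and has the true critical point as its greatest element. Maximizing the trace therefore finds that point.

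Relaxing a Riccati equation to a matrix inequality is classical [20], as is the comparison argument for monotone subhomogeneous maps that we use [18]. The regularized equation is a form of the matrix Dyson equation [14], which Mai and Speicher [19] connected with capacity. Kunisky [16] gives semidefinite programs for the related spectral-edge problem.

**The cost of regularization (Section 5).** We need a near-minimizer that is not too ill-conditioned. Starting from any $X$, we place the logarithms of the eigenvalues of $X$ and $T(X)$ on one line and shorten the gaps between them. A gap either can be shortened at almost no cost, or is already short because the capacity is bounded below.

Passing to eigenbases to obtain a commutative problem goes back to [13, 17]. Bez, Gauvan and Tsuji [3] used it to bound near-minimizers, with unspecified dependence on the dimension. Shortening gaps also appears in frame scaling [7]. A sufficient lower bound on capacity was proved in [11] using invariant theory, and sharpened in [19]. We include a short proof that compares two lattices, in the spirit of slope inequalities [4].

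**The other notions of error (Section 3.3).** Both follow directly from a small error in capacity. The argument for double stochasticity is the standard one [11, 13]. The bound on the distance to a minimum-norm tuple is of the type studied by Acuaviva et al. [1, Section 5.2].

# 3 Preliminaries

Logarithms are natural. The adjoint of $T=T_A$ is $T^*(Y)=\sum_\ell A_\ell^\dagger YA_\ell$. Both $T$ and $T^*$ preserve the order $\preceq$, and inversion reverses it on positive definite matrices. We write $PAQ=(PA_\ell Q)_\ell$ and $\|A\|^2=\sum_\ell\|A_\ell\|_F^2=\operatorname{Tr}T(I)$.

## 3.1 Capacity and scaling errors

The distance of $T$ from being doubly stochastic is

$$\mathsf{ds}(T)=\|T(I)-I\|_F^2+\|T^*(I)-I\|_F^2 .$$

The quantity $\mathsf{db}(T)$ is defined in the same way, but subtracts $\frac1n\operatorname{Tr}T(I)\cdot I$ in place of $I$. The two agree when $T(I)=I$. The *orbit* of $A$ is $\mathcal O_A=\{PAQ:P,Q\in\mathsf{SL}_n(\mathbb C)\}$, and

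$$\Delta_{SU}(B,C)=\min_{U,V\in\mathsf{SU}_n(\mathbb C)}\|UBV-C\| .$$

**Fact 3.1** ([13]). *If $\mathsf{cap}(T_A)>0$, then $T_A(X)\succ0$ for all $X\succ0$, and $\dim\sum_\ell A_\ell V\ge\dim V$ for every subspace $V\subseteq\mathbb C^n$.*

## 3.2 Two classical tools

These are the only external results that we use.

**Fact 3.2** (ellipsoid method [12]; see also [8]). *Let $L$ be a rational affine map from $\mathbb R^d$ to real symmetric matrices, and let $\mathcal S=\{x:L(x)\succeq0\}$. Suppose we are given rational $x_0,w\in\mathbb R^d$ and rational $r,R,\eta>0$ with $\mathrm{Ball}(x_0,r)\subseteq\mathcal S\subseteq\mathrm{Ball}(x_0,R)$. Then a rational $x\in\mathcal S$ with $\langle w,x\rangle\ge\max_{y\in\mathcal S}\langle w,y\rangle-\eta$ can be found in deterministic time polynomial in the bit size of the data.*

Hermitian constraints are also covered, since $H\succeq0$ iff $\left(\begin{smallmatrix}\operatorname{Re}H&-\operatorname{Im}H\\ \operatorname{Im}H&\operatorname{Re}H\end{smallmatrix}\right)\succeq0$.

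**Fact 3.3** (Minkowski's second theorem [6, Chapter VIII]). *For a full-rank lattice $\Lambda\subset\mathbb R^d$, let $\lambda_k(\Lambda)$ be the least $r$ such that $\Lambda$ contains $k$ linearly independent vectors of length at most $r$. Then*

$$\operatorname{covol}\Lambda\le\prod_{k=1}^d\lambda_k(\Lambda)\le d^{d/2}\operatorname{covol}\Lambda .$$

## 3.3 From capacity to scaling

The next lemma lets us concentrate on minimizing $\mathsf{logcap}$. It is proved, along with Fact 3.1, in Appendix A.

**Lemma 3.4.** *Suppose $\mathsf{cap}(T_A)>0$ and $\mathsf{logcap}(X)\le\log\mathsf{cap}(T_A)+\theta$, where $0<\theta\le1$. Let $P,Q$ have positive determinants and satisfy $QQ^\dagger=X$ and $PT_A(X)P^\dagger=I$.*

*(a) The tuple $B=PAQ$ satisfies $T_B(I)=I$ and $\mathsf{ds}(T_B)\le2n\theta$.*

*(b) The tuple $B'=B/(\det P\det Q)^{1/n}\in\mathcal O_A$ satisfies $\Delta_{SU}(B',A^*)^2\le2\theta\|A\|^2$ for every $A^*$ of minimum norm in $\overline{\mathcal O}_A$.*

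# 4 Operator scaling: a semidefinite program

In this section, $T=T_A$ satisfies $\mathsf{cap}(T)>0$ and is normalized so that $\operatorname{Tr}T(I)\le1$. For $0<\delta\le1$, define the regularized objective

$$F_\delta(X)=\log\det\big(T(X)+\delta I\big)-\log\det X+\delta\operatorname{Tr}X\qquad(X\succ0).$$

Let $C$ be the $mn\times n$ matrix obtained by stacking $A_1,\dots,A_m$. Let $\mathcal S_\delta$ be the set of Hermitian matrices $X$ satisfying

$$\begin{pmatrix}X&XC^\dagger&X\\ CX&I_m\otimes\big(T(X)+\delta I\big)&0\\ X&0&\delta^{-1}I\end{pmatrix}\succeq0 .\tag{4.1}$$

Every block is affine in $X$, so $\mathcal S_\delta$ is a spectrahedron.

**Theorem 4.1.** *The function $F_\delta$ has a minimizer $X_\delta$, and this minimizer is the greatest element of $\mathcal S_\delta$ in the order $\preceq$. Moreover, $X_\delta\succeq\frac\delta2I$ and*

$$\{0\preceq X\preceq\tfrac\delta2I\}\subseteq\mathcal S_\delta\subseteq\{0\preceq X\preceq\delta^{-1}I\}.$$

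**Corollary 4.2.** *If $A$ has Gaussian rational entries and $\delta,\alpha\in(0,1]$ are rational, then one can find a Gaussian rational $X\succ0$ with $\mathsf{logcap}(X)\le\min F_\delta+\alpha$, in deterministic time polynomial in the bit size of $A,\delta,\alpha$. It suffices to maximize $\operatorname{Tr}X$ over $\mathcal S_\delta$ to additive error $\alpha\delta/(4n)$.*

Both proofs are in Appendix B. It remains to show that a $\delta$ of polynomial bit size brings $\min F_\delta$ close to $\log\mathsf{cap}(T)$.

# 5 Operator scaling: the cost of regularization

**Theorem 5.1.** *Suppose $T=T_A$ satisfies $\operatorname{Tr}T(I)\le1$ and $\mathsf{cap}(T)\ge c>0$. For $0<\alpha\le1$ and $\delta=c\,\alpha^{2n+1}/(6n)$,*

$$\min F_\delta\le\log\mathsf{cap}(T)+2\alpha .$$

Here $\delta\le1$, because $c\le\det T(I)\le1$. Integrality of the input is needed only to supply $c$.

**Lemma 5.2.** *If $A$ has Gaussian integer entries and $\mathsf{cap}(T_A)>0$, then $\mathsf{cap}(T_A)\ge(2n)^{-n}$.*

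Both proofs are in Appendix C.

# 6 Operator scaling: final theorem

We may assume that $M$ is a positive integer and, by rounding down, that $\varepsilon\le1$ is a power of $1/2$.

> **Algorithm 1** Operator scaling by semidefinite programming
>
> **Input:** $A\in\mathsf{Mat}_n(\mathbb Z[i])^m$ with entries of modulus at most $M$, and $\varepsilon$.
>
> 1. Set $\sigma=mnM$, $\ \alpha=\varepsilon^2/(6n\sigma^2)$, $\ c=(2n\sigma^2)^{-n}$ and $\delta=c\,\alpha^{2n+1}/(6n)$.
> 2. Form (4.1) for the tuple $A/\sigma$. Find a feasible $X$ that maximizes $\operatorname{Tr}X$ to additive error $\alpha\delta/(4n)$.
> 3. Factor $X=L_1D_1L_1^\dagger$ and $T_A(X)=L_2D_2L_2^\dagger$, with $L_1,L_2$ unit lower triangular and $D_1,D_2$ diagonal.
> 4. **Return** $Q=L_1D_1^{1/2}$, $\ P=D_2^{-1/2}L_2^{-1}$, $\ Q'=Q/(\det Q)^{1/n}$ and $P'=P/(\det P)^{1/n}$.

**Theorem M1.** *Let $A\in\mathsf{Mat}_n(\mathbb Z[i])^m$ have entries of modulus at most $M$, and suppose $\mathsf{cap}(T_A)>0$. Algorithm 1 is deterministic, takes $\mathsf{poly}(n,m,\log M,\log(1/\varepsilon))$ bit operations, and returns $P,Q\in\mathsf{GL}_n(\mathbb C)$ and $P',Q'\in\mathsf{SL}_n(\mathbb C)$ such that*

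- $\mathsf{logcap}(QQ^\dagger)\le\log\mathsf{cap}(T_A)+\varepsilon$;
- *$B=PAQ$ satisfies $T_B(I)=I$ and $\mathsf{ds}(T_B)=\mathsf{db}(T_B)\le\varepsilon$;*
- *$\Delta_{SU}(P'AQ',A^*)\le\varepsilon$ for every tuple $A^*$ of minimum norm in $\overline{\mathcal O}_A$.*

*Proof of Theorem M1.* The operator $T=T_{A/\sigma}$ has $\operatorname{Tr}T(I)\le1$, and $\mathsf{cap}(T)\ge c$ by Lemma 5.2. By Corollary 4.2 and Theorem 5.1, the matrix $X$ from Line 2 satisfies

$$\mathsf{logcap}(X)\le\min F_\delta+\alpha\le\log\mathsf{cap}(T)+3\alpha .$$

Passing from $A/\sigma$ to $A$ adds the same constant to $\mathsf{logcap}(X)$ and to its infimum. So the hypothesis of Lemma 3.4 holds with $\theta=3\alpha=\varepsilon^2/(2n\sigma^2)$. The three guarantees follow from $\theta\le\varepsilon$, $\ 2n\theta\le\varepsilon$ and $2\theta\|A\|^2\le\varepsilon^2$, respectively.

The parameters in Line 1 are rationals with $O(n\log(2nmM/\varepsilon))$ bits. Hence Line 2 takes polynomial time by Corollary 4.2. Line 3 is exact Gaussian elimination over $\mathbb Q[i]$. ∎

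**Remark 6.1.** *The output is exact. Each entry is a Gaussian rational times a root of a positive rational, all of polynomial bit size, and can be expanded to $b$ bits in time polynomial in that size and $b$. Irrational entries cannot be avoided if $T_B(I)=I$ is to hold exactly, as $n=1$ and $A=(1,1,1)$ show.*

# Appendix

## A Missing Proofs for Section 3

*Proof of Fact 3.1.* The first claim holds because $\det T_A(X)\ge\mathsf{cap}(T_A)\det X>0$. For the second, let $\Pi$ be the orthogonal projection onto $V$. The range of $T_A(\Pi)$ lies in $\sum_\ell A_\ell V$, so $\det T_A(I+t\Pi)$ is a polynomial in $t$ of degree at most $\dim\sum_\ell A_\ell V$. For all $t\geq 0$, it is at least $\mathsf{cap}(T_A)(1+t)^{\dim V}$. ∎

*Proof of Lemma 3.4a.* We have $T_B(Z)=PT_A(QZQ^\dagger)P^\dagger$ and $(\det P\det Q)^2=e^{-\mathsf{logcap}(X)}$. Hence $T_B(I)=I$, and for every $Z\succ0$,

$$\frac{\det T_B(Z)}{\det Z}\ge(\det P\det Q)^2\,\mathsf{cap}(T_A)\ge e^{-\theta}.$$

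The matrix $R=T_B^*(I)$ has trace $n$. It is invertible, since by Fact 3.1 the $A_\ell$ have no common nonzero kernel vector. Take $Z=R^{-1}$. Then $\operatorname{Tr}T_B(Z)=\operatorname{Tr}(RZ)=n$, so $\det T_B(Z)\le1$ by AM–GM, and therefore $\det R\ge e^{-\theta}$.

For $0<r\le n$ we have $r-1-\log r=\int_1^r\frac{t-1}{t}\,dt\ge\frac{(r-1)^2}{2n}$. Summing over the eigenvalues of $R$ gives

$$\mathsf{ds}(T_B)=\|R-I\|_F^2\le-2n\log\det R\le2n\theta .\qquad∎$$

*Proof of Lemma 3.4b.* Let $N=\|A^*\|^2=\inf_{g,h\in\mathsf{SL}_n}\|gAh\|^2$. For $g,h\in\mathsf{SL}_n$, AM–GM gives

$$\|gAh\|^2=\operatorname{Tr}\big(gT_A(hh^\dagger)g^\dagger\big)\ge n\,\mathsf{cap}(T_A)^{1/n}.$$

Thus $\|B'\|^2=n\,e^{\mathsf{logcap}(X)/n}\le Ne^{\theta}$, and so $\|B'\|^2-N\le2\theta N\le2\theta\|A\|^2$.

It remains to show that $\Delta_{SU}(B',A^*)^2\le\|B'\|^2-N$. Given $g,h\in\mathsf{SL}_n$, take polar decompositions $g=UH$ and $h=KV$, where $U,V\in\mathsf{SU}_n$ and $H,K\succ0$ have determinant $1$. Then

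$$\begin{aligned}\|UB'V-gB'h\|^2=\|B'-HB'K\|^2&=\|B'\|^2+\|gB'h\|^2-2\|H^{1/2}B'K^{1/2}\|^2\\&\le\|B'\|^2+\|gB'h\|^2-2N .\end{aligned}$$

Now let $gB'h$ tend to $A^*$, so that $\|gB'h\|^2\to N$. ∎

## B Missing Proofs for Section 4

*Proof of Theorem 4.1.* For $X\succeq0$, define

$$\Phi(X)=\Big(T^*\big((T(X)+\delta I)^{-1}\big)+\delta I\Big)^{-1}.$$

Since $\operatorname{Tr}T^*(I)\le1$, we have $T^*(I)\preceq I$. Hence $\delta I\preceq\Phi(X)^{-1}\preceq(\delta^{-1}+\delta)I$, which gives

$$\tfrac\delta2I\preceq\Phi(X)\preceq\delta^{-1}I .\tag{B.1}$$

**The feasible set.** Condition (4.1) forces $X\succeq0$. For such $X$, the last two diagonal blocks are positive definite. By taking the Schur complement, (4.1) is then equivalent to $X-X\Phi(X)^{-1}X\succeq0$. In terms of $Z=\Phi(X)^{-1/2}X\Phi(X)^{-1/2}$, this says $Z-Z^2\succeq0$, that is, $0\preceq Z\preceq I$. Therefore

$$\mathcal S_\delta=\{X:0\preceq X\preceq\Phi(X)\},$$

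and the two inclusions follow from (B.1).

**The minimizer.** If $X$ has eigenvalues $x_j$, then $F_\delta(X)\ge n\log\delta+\sum_j(\delta x_j-\log x_j)$. This tends to infinity when any eigenvalue tends to $0$ or $\infty$, so a minimizer $X_\delta\succ0$ exists. The gradient vanishes there:

$$T^*\big((T(X_\delta)+\delta I)^{-1}\big)-X_\delta^{-1}+\delta I=0 .$$

In other words, $X_\delta=\Phi(X_\delta)$. Hence $X_\delta\in\mathcal S_\delta$ and $X_\delta\succeq\frac\delta2I$.

**Maximality.** Let $X\in\mathcal S_\delta$, and let $t$ be the least number with $X\preceq tX_\delta$. Suppose $t>1$. Then $T(X)+\delta I\preceq t\,(T(X_\delta)+\delta I)$, so

$$\Phi(X)^{-1}\succeq t^{-1}T^*\big((T(X_\delta)+\delta I)^{-1}\big)+\delta I\succ t^{-1}\Phi(X_\delta)^{-1}=(tX_\delta)^{-1}.$$

Thus $X\preceq\Phi(X)\prec tX_\delta$, contradicting the minimality of $t$. So $X\preceq X_\delta$. ∎

*Proof of Corollary 4.2.* Use as coordinates the diagonal entries of $X$ and the real and imaginary parts of the entries above the diagonal. By Theorem 4.1, $\mathcal S_\delta$ lies between the balls of radii $\delta/8$ and $n/\delta$ centered at $\frac\delta4I$. With $\eta=\alpha\delta/(4n)$, Fact 3.2 finds $X\in\mathcal S_\delta$ with $\operatorname{Tr}X\ge\operatorname{Tr}X_\delta-\eta$.

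The matrix $X_\delta-X$ is positive semidefinite with trace at most $\eta$. Since $X_\delta\succeq\frac\delta2I$,

$$X_\delta\succeq X\succeq X_\delta-\eta I\succeq\Big(1-\frac{\alpha}{2n}\Big)X_\delta .$$

Consequently $X\succ0$, $\ T(X)\preceq T(X_\delta)+\delta I$ and $\log\det X\ge\log\det X_\delta-\alpha$. These give $\mathsf{logcap}(X)\le F_\delta(X_\delta)+\alpha$. ∎

## C Missing Proofs for Section 5

### C.1 Proof of Theorem 5.1

Applying $\log t\le t-1$ to the eigenvalues of $Y^{-1}Z$ gives

$$\log\det Z\le\operatorname{Tr}(Y^{-1}Z)+\log\det Y-n\qquad(Y,Z\succ0).\tag{C.1}$$

Hence the function

$$G(X,Y)=\operatorname{Tr}\big(Y^{-1}T(X)\big)+\log\det Y-\log\det X-n$$

satisfies $G(X,Y)\ge\mathsf{logcap}(X)\ge\log c$ for all $X,Y\succ0$.

**Lemma C.1** (shortening gaps). *Let $\kappa=3/(c\,\alpha^{2n})$. For every $X\succ0$, there exist $X',Y'$ with $I\preceq X',Y'\preceq\kappa I$ and $G(X',Y')\le\mathsf{logcap}(X)+\alpha$.*

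*Proof.* Choose orthonormal eigenbases and write $X=\sum_je^{p_j}v_jv_j^\dagger$ and $T(X)=\sum_he^{q_h}u_hu_h^\dagger$. The numbers $a_{hj}=u_h^\dagger T(v_jv_j^\dagger)u_h\ge0$ satisfy

$$\sum_{h,j}a_{hj}=\operatorname{Tr}T(I)\le1,\qquad\sum_{h,j}a_{hj}e^{p_j-q_h}=\operatorname{Tr}\big(T(X)^{-1}T(X)\big)=n .$$

Sort the $2n$ numbers $p_j,q_h$ into one increasing list, breaking ties arbitrarily. Let $\gamma_1,\dots,\gamma_{2n-1}\ge0$ be the consecutive gaps. Let $s_k\in\mathbb Z$ be the number of $q$'s after gap $k$ minus the number of $p$'s after gap $k$. Then

$$\mathsf{logcap}(X)=\sum_hq_h-\sum_jp_j=\sum_ks_k\gamma_k .$$

Given $\tau\ge0$, define new gaps

$$\gamma'_k=\begin{cases}\gamma_k&\text{if }s_k<0,\\ \min(\gamma_k,\tau)&\text{if }s_k\ge0 .\end{cases}$$

Let $p'_j,q'_h$ form the list that starts at $0$, has the same order, and has these gaps. Put $X'=\sum_je^{p'_j}v_jv_j^\dagger$ and $Y'=\sum_he^{q'_h}u_hu_h^\dagger$.

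We claim that $e^{p'_j-q'_h}\le e^{p_j-q_h}+e^{-\tau}$ for all $h,j$. If $p_j$ comes after $q_h$, the exponent has not increased. If $p_j$ comes before $q_h$, then either no gap between them has changed, or one of those gaps now equals $\tau$ and the new exponent is at most $-\tau$. This proves the claim. Multiplying by $a_{hj}$ and summing gives $\operatorname{Tr}(Y'^{-1}T(X'))\le n+e^{-\tau}$, so

$$\log c\le G(X',Y')\le e^{-\tau}+\sum_ks_k\gamma'_k .\tag{C.2}$$

We use (C.2) twice.

- Take $\tau=0$. Only the gaps with $s_k\le-1$ remain, so $\sum_{k:\,s_k<0}\gamma_k\le1+\log(1/c)$.
- Take $\tau=\log(1/\alpha)$. Only gaps with $s_k\ge0$ were shortened, so $G(X',Y')\le\alpha+\sum_ks_k\gamma_k=\alpha+\mathsf{logcap}(X)$.

For the second choice, the new list has total length at most $1+\log(1/c)+2n\log(1/\alpha)\le\log\kappa$. Hence $I\preceq X',Y'\preceq\kappa I$. ∎

*Proof of Theorem 5.1.* Note that $\delta=\alpha/(2n\kappa)$. Given $X\succ0$, take $X',Y'$ from Lemma C.1. Applying (C.1) with $Z=T(X')+\delta I$ and $Y=Y'$ gives

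$$F_\delta(X')\le G(X',Y')+\delta\operatorname{Tr}Y'^{-1}+\delta\operatorname{Tr}X'\le\mathsf{logcap}(X)+\alpha+2n\kappa\delta=\mathsf{logcap}(X)+2\alpha .$$

Take the infimum over $X$. ∎

### C.2 Proof of Lemma 5.2

*Proof of Lemma 5.2.* Fix $X\succ0$, and let $Y=T_A(X)\succ0$. In $\mathbb C^n\cong\mathbb R^{2n}$, the lattices

$$\Lambda=X^{-1/2}\,\mathbb Z[i]^n\qquad\text{and}\qquad\Lambda'=Y^{-1/2}\,\mathbb Z[i]^n$$

have covolumes $1/\det X$ and $1/\det Y$. The matrices $B_\ell=Y^{-1/2}A_\ell X^{1/2}$ map $\Lambda$ into $\Lambda'$. They do not increase lengths, because $\sum_\ell B_\ell B_\ell^\dagger=I$.

Take $\mathbb R$-independent vectors $w_1,\dots,w_k\in\Lambda$ of length at most $\lambda_k(\Lambda)$, and let $V$ be their complex span. The vectors $B_\ell w_j$ and $iB_\ell w_j$ lie in $\Lambda'$ and have length at most $\lambda_k(\Lambda)$. Their real span is $\sum_\ell B_\ell V$, which by Fact 3.1 has real dimension at least $\dim_{\mathbb R}V\ge k$. Therefore $\lambda_k(\Lambda')\le\lambda_k(\Lambda)$ for every $k$. By Fact 3.3,

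$$\frac1{\det Y}\le\prod_{k=1}^{2n}\lambda_k(\Lambda')\le\prod_{k=1}^{2n}\lambda_k(\Lambda)\le\frac{(2n)^n}{\det X}.$$

Thus $\det T_A(X)/\det X\ge(2n)^{-n}$ for every $X\succ0$. ∎
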